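\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\sn}{\par\smallskip\noindent}

\begin{document}
\title{Approximation of points over extremal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Let $K$ be a non-discrete extremal valued field of rank 1 and positive characteristic. We show that an existential sentence with $n$ quantifiers which holds in an immediate extension of $K$ also holds in an unramified extension of $K$ whose degree is bounded in terms of $n$ alone. There is no restriction on $n$, on the prime $p$, or on the degree of imperfection. The main step is a perturbation theorem: the bottom field of a finite extension can be moved so that the degree stays the same while the different becomes arbitrarily small.
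\end{abstract}
\maketitle

\section{Introduction}
Elements of the henselization of a valued field can be approximated from within the field in a very precise way, which is described in [Ku1]. Much less can be said about other immediate extensions, and least of all about tuples of their elements. For a tuple, one would like to find an approximation that still satisfies a given finite set of equations. This is possible over tame fields [Ku4], and that fact is the core of their model theory. But tame fields are perfect, and over imperfect fields it is not enough to assume that the field is henselian and defectless [Ku2]. Our aim is to prove an approximation theorem for imperfect fields that holds in every dimension.

For a valued field $(K,v)$, we write $vK$ for the value group, $Kv$ for the residue field, $\cO_K$ for the valuation ring and $K^h$ for the henselization. An extension $(L|K,v)$ is \textbf{immediate} if $vL=vK$ and $Lv=Kv$. A finite extension $K'|K$ of henselian fields is \textbf{unramified} if $K'v|Kv$ is separable of degree $[K':K]$. Following [AKP], we call $K$ \textbf{extremal} if for every $f\in K[X_1,\ldots,X_m]$ the set
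\[
\{vf(b)\mid b\in\cO_K^m\}\>\subseteq\> vK\cup\{\infty\}
\]
has a maximal element. This is the property that has been proposed as the missing axiom for $\mathbb F_p((t))$. Kuhlmann asks whether every extremal field is existentially closed in its maximal immediate extensions [Ku5, Open problem 13]. He also asks for a ``model theory by alteration'', in which a finite extension is allowed [Ku5, Open problem 15]. We set
\[
c(n)\>:=\>2!\cdot 3!\cdots (n+1)!\;,\qquad c(0):=1\;.
\]
We will prove:

\begin{theorem}\label{MT1}
Take a non-discrete extremal field $(K,v)$ of rank 1 and characteristic $p>0$, and an extension $(L|K,v)$ of arbitrary rank with $Lv=Kv$. Assume that $f_1,\ldots,f_r\in K[Y_1,\ldots,Y_m]$ have a common zero $y\in\cO_L^m$, and set $n=\trdeg K(y)|K$. Then they have a common zero in $\cO_{K'}^m$ for some unramified extension $K'|K$ of degree at most $c(n)$.
\end{theorem}

\begin{corollary}\label{cor}
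Take $K$ as in Theorem~\ref{MT1} and an immediate extension $L|K$. Every existential sentence in the language of valued fields, with $n$ quantifiers and parameters from $K$, which holds in $L$ also holds in an unramified extension of $K$ of degree at most $c(n)$. Further, the maximal unramified extension $K^i$ of $K$ is existentially closed in $L.K^i$.
\end{corollary}

Note that there are many imperfect fields to which this applies. The non-discrete rank 1 components of an $\aleph_1$-saturated elementary extension of $\mathbb F_p((t))$ are extremal [AK, Theorem~1.13] and have imperfect residue fields. The same holds for their countable elementary substructures, which are not maximal.

Earlier results for imperfect fields and arbitrary dimension use a \emph{purely inseparable} extension, with no bound on its degree. This is the case for Temkin's inseparable local uniformization [T1], and for the theorem of Knaf and Kuhlmann on function fields with a rational place over a large field [KK]. Such an extension removes the imperfection that causes the difficulty. An unramified extension preserves every $p$-basis of $K$.

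Theorem~\ref{MT1} rests on a result about the defect which does not need extremality. In rank 1 we write $|a|=e^{-va}$. Take a real number $\rho$ with $0<\rho<1$. We call a finite extension $F|E$ of complete fields of rank 1 \textbf{$\rho$-unramified} if it is separable and for any two distinct $E$-embeddings $\tau,\tau'$ of $F$ in the algebraic closure $\tilde E$ there is $a\in\cO_F$ such that $|\tau a-\tau'a|>\rho$. For $\rho$ close to 1, this says that the different is small.

\begin{theorem}\label{MT2}
Take complete fields $K\subseteq E\subseteq F$ of rank 1 and characteristic $p>0$. Assume that $K$ is defectless with divisible value group, that $Fv|Kv$ is separable, that $F|E$ is finite, and that $E$ is finite over the closure of $K.E^p$. Then for every $\rho<1$ there is a valuation preserving $K$-embedding $\sigma:E\to F$ such that $[F:\sigma E]=[F:E]$ and $F|\sigma E$ is $\rho$-unramified.
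\end{theorem}

The last hypothesis holds, for instance, if $E$ is the completion of a function field over $K$. In the classification of Artin--Schreier defect extensions [Ku3], the dependent ones arise by deforming a polynomial $X^p-a$ to $X^p-\beta X-a$. Theorem~\ref{MT2} carries out such a deformation for an arbitrary finite extension, without changing $F$, and pushes it as close to the independent case as we wish.

The bound $c(n)$ comes from a form of Albanese's projection method [Al]. The estimate of multiplicities by means of the Chow form, with the constant $(n+1)!$, is due to Mumford [Mu], and the idea of minimizing the Chow form over lattices appears in [Z]. Perturbations of generators of complete fields were used by Temkin in [T2]. Proofs of resolution of singularities in positive characteristic have recently been announced (see [JS]); we make no use of them.

Our results fall short of a full answer to Kuhlmann's Problem~13 in two respects. We do not know whether one can always take $K'=K$, and $K$ must have rank 1. In particular, they do not settle the decidability of $\mathbb F_p((t))$.

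\section{Some preliminaries}
For general valuation theory we refer to [EP], and for normed spaces over complete fields to [BGR]. All fields have characteristic $p>0$. By $\|f\|$ we denote the largest absolute value of a coefficient of a polynomial, or of an entry of a matrix, $f$.

A non-trivially valued extremal field is henselian and defectless, and either its value group is a $\mathbb Z$-group, or its value group is divisible and its residue field is large ([AKP], [AK]). So for $K$ as in Theorem~\ref{MT1}, $vK$ is divisible and $Kv$ is infinite. The completion $K^c$ is again defectless (cf.\ [BGR, \S3.6.2]).

\begin{lemma}\label{minmax}
Take $K$ as in Theorem~\ref{MT1} and polynomials $f_1,\ldots,f_r$ over $K$. Then $\max_i|f_i|$ attains its infimum on $\cO_K^m$. The same holds over $K^c$, provided that the infimum is positive.
\end{lemma}
\begin{proof}
Suppose that $Kv$ is not algebraically closed. Homogenizing a monic polynomial over $\cO_K$ of degree $d>1$ whose reduction has no root in $Kv$, we obtain a form $\Phi$ with $|\Phi(a,b)|=\max\{|a|,|b|\}^d$. Forming $\Phi(\Phi(f_1,f_2),f_3^d)$ and so on, we reduce the assertion to the case of one polynomial.

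If $Kv$ is algebraically closed, then so is $K$. By quantifier elimination, the infimum is $|c|$ for some $c\in K$. The conditions $|b_j|\leq1$ and $|f_i(b)|\leq|c|$ can be satisfied in a metric ultrapower of $K$. By Robinson's model completeness theorem, they can be satisfied in $K$.

For the last assertion, we change the coefficients of the $f_i$ by less than the infimum, so that they lie in $K$. This does not change the function $\max_i|f_i|$, and $\cO_K$ is dense in $\cO_{K^c}$.
\end{proof}

\begin{lemma}\label{limit}
Take $K$ and $f_1,\ldots,f_r$ over $K$ as before. Assume that for every $\varepsilon>0$ there is $b\in (K^c)^m$ with $|b_j|<1+\varepsilon$ and $|f_i(b)|<\varepsilon$ for all $i,j$. Then the $f_i$ have a common zero in $\cO_K^m$.
\end{lemma}
\begin{proof}
By continuity we may take $b\in K^m$. Fix $d\in K$ with $|d|>1$. For every $c\in K^\times$, the function $\max_{i,j}\{1,|b_j|,|f_i(b)/c|\}$ has infimum 1 on $(d\cO_K)^m$, and by Lemma~\ref{minmax} the infimum is attained. Hence $\max_i|f_i|$ has infimum 0 on $\cO_K^m$. Now we apply Lemma~\ref{minmax} again.
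\end{proof}

\emph{From here until the end of Section~\ref{sectbuild}, $K$ will be a complete defectless field of rank 1 with divisible value group.}

\begin{lemma}\label{orth}
Take an extension $L|K$ of rank 1 such that $Lv|Kv$ is separable, and a power $q$ of $p$. Every finite subset of $K$ lies in the $K^q$-span of elements $\alpha_1,\ldots,\alpha_l\in\cO_K$ such that
\[
\Big|\sum_s\alpha_sg_s^q\Big|\>=\>\max_s|g_s|^q\qquad\mbox{for all } g_1,\ldots,g_l\in L\;.
\]
In particular, $L|K$ is separable.
\end{lemma}
\begin{proof}
The subset generates a finite extension of $K^q$. Since $K^q$ is defectless with divisible value group, this extension has a basis $\alpha_1,\ldots,\alpha_l\in\cO_K$ whose residues are linearly independent over $(Kv)^q$. As $Lv|Kv$ is separable, they remain so over $(Lv)^q$.
\end{proof}

\begin{lemma}\label{unram}
1) If $F'|F$ and $F|E$ are $\rho$-unramified, then so is $F'|E$.
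\sn
2) If $F|E$ is $\rho$-unramified and $Ev$ is infinite, then $F=E(z)$ for some $z$ with $|z|<1$ whose conjugates have mutual distances $>\rho$.
\end{lemma}
\begin{proof}
1) Two distinct $E$-embeddings of $F'$ either differ on $F$, or become distinct $F$-embeddings after composition with an $E$-automorphism of $\tilde E$. Such an automorphism is an isometry.

2) Take $a_1,\ldots,a_l\in\cO_F$ which include a witness for each pair $\tau\ne\tau'$, and set $z=\sum c_ia_i$ with $c_i\in\cO_E$. If the residues of the $c_i$ avoid finitely many hyperplanes, then $|\tau z-\tau'z|=\max_i|\tau a_i-\tau'a_i|>\rho$ for all pairs. As $vE$ is dense, we may scale $z$ slightly to obtain $|z|<1$.
\end{proof}

Take a finite extension $N|N'$ of complete fields containing $K$, and a real number $\theta\geq1$. We call a basis $e_1,\ldots,e_l\in\cO_N$ of $N|N'$ a \textbf{$\theta$-basis} if
\[
\max_i|c_i|\>\leq\>\theta\,\Big|\sum_ic_ie_i\Big|\qquad\mbox{for all }c_1,\ldots,c_l\in N'\;.
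\]
Since $N'$ is complete and $vN'$ is dense, $\theta$-bases exist for every $\theta>1$ (cf.\ [BGR, \S2.6]). In a tower of two extensions, the products of a $\theta$-basis and a $\theta'$-basis form a $\theta\theta'$-basis.

\section{Perturbation of complete subfields}
Throughout this section, we consider complete extensions $N$ of $K$ of rank 1 such that $Nv|Kv$ is separable. We denote by $N_j$ the closure of $K.N^{p^j}$ in $N$. Then $N_0=N$ and $(N_1)_j=N_{j+1}$. For a multi-index $I$, we write $I<q$ if all of its entries are smaller than $q$.

\begin{lemma}\label{frob}
Set $q=p^j$. If $e_1,\ldots,e_l$ is a $\theta$-basis of $N|N'$, then $e_1^q,\ldots,e_l^q$ is a $\theta^q$-basis of $N_j|N'_j$. In particular, if $N'|N'_1$ is finite, then $[N:N_1]=[N':N'_1]$.
\end{lemma}
\begin{proof}
Take $c_1,\ldots,c_l\in K.N'^{\,q}$. We can write $c_i=\sum_s\alpha_sg_{si}^q$ with $g_{si}\in N'$ and $\alpha_s$ as in Lemma~\ref{orth}. Then
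\[
\Big|\sum_ic_ie_i^q\Big|=\max_s\Big|\sum_ig_{si}e_i\Big|^q\geq\theta^{-q}\max_{s,i}|g_{si}|^q=\theta^{-q}\max_i|c_i|\;.
\]
By continuity, the resulting inequality holds for all $c_i\in N'_j$. The $N'_j$-span of the $e_i^q$ is closed and contains $K.N^q$, so it is equal to $N_j$. The last assertion follows by computing $[N:N'_1]$ in two ways.
\end{proof}

We call $\xi=(\xi_1,\ldots,\xi_m)$ a \textbf{$\theta$-system} of $N$ if the monomials $\xi^I$, $I<p$, form a $\theta$-basis of $N|N_1$. By the preceding lemma, applied to $N|N_1$, the monomials $\xi^I$, $I<q=p^j$, then form a $\theta^q$-basis of $N|N_j$; here we use that $1+p+\ldots+p^{j-1}\leq q$.

\begin{lemma}\label{system}
If $N|N_1$ is finite, then $N$ has a $\theta$-system for every $\theta>1$.
\end{lemma}
\begin{proof}
The extension $N|N_1$ is a tower of purely inseparable extensions $M(\xi)|M$ of degree $p$, and it suffices to treat one of them. As $M$ is complete, the distance $r$ from $\xi$ to $M$ is positive. Replacing $\xi$ by $c(\xi-a)$ with suitable $a,c\in M$, we may assume that $|\xi|\leq1$ and that $r$ is as close to 1 as we wish.

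Take $\alpha\in\tilde M$ of degree $<p$ over $M$. All conjugates of $\alpha$ have the same distance from $\xi$, and their mean lies in $M$. Hence $|\xi-\alpha|\geq r$, which gives $\max\{1,|\alpha|\}\leq|\xi-\alpha|/r$. Splitting a polynomial $f\in M[X]$ of degree $<p$ into linear factors, we find that $\|f\|\leq r^{1-p}|f(\xi)|$.
\end{proof}

The next lemma shows that a $\theta$-system can be moved by almost its own size.

\begin{lemma}\label{move}
Take a $\theta$-system $\xi$ of $E$, a complete extension $F$ of $E$, and $\delta_1,\ldots,\delta_m\in F$ with $|\delta_i|\leq\lambda<\theta^{-p}$. Then there is a $K$-embedding $\sigma:E\to F$ such that $\sigma\xi_i=\xi_i+\delta_i$ and
\begin{equation}\label{close}
|\sigma a-a|\>\leq\>\theta^p\lambda\,|a|\qquad\mbox{for all }a\in E\;.
\end{equation}
It preserves the valuation. If $F|E$ is finite, then $[F:\sigma E]=[F:E]$.
\end{lemma}
\begin{proof}
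For $q=p^j$, let $\sigma_j:E\to F$ be the $E_j$-linear map which sends $\xi^I$ to $(\xi+\delta)^I$ for all $I<q$. Then $\sigma_0$ is the inclusion. For every $P\in E_j[X_1,\ldots,X_m]$,
\begin{equation}\label{est}
|\sigma_j(P(\xi))-P(\xi+\delta)|\>\leq\>\lambda^q\|P\|\;.
\end{equation}
Indeed, for $P=X^{qJ+I}$ with $I<q$, the two terms are $(\xi^q)^J(\xi+\delta)^I$ and $(\xi^q+\delta^q)^J(\xi+\delta)^I$.

Take $a\in E$ and write $a=P(\xi)$, where $P$ has coefficients in $E_{j+1}$ and exponents $<pq$. Then $\|P\|\leq\theta^{pq}|a|$ and $\sigma_{j+1}a=P(\xi+\delta)$. So (\ref{est}) gives
\[
|\sigma_{j+1}a-\sigma_ja|\>\leq\>(\theta^p\lambda)^q|a|\;.
\]
Hence the $\sigma_j$ converge to a $K$-linear map $\sigma$ which satisfies (\ref{close}), $\sigma1=1$ and $\sigma\xi_i=\xi_i+\delta_i$. Now write $a=P(\xi)$ and $b=Q(\xi)$ with coefficients in $E_j$ and exponents $<q$. Applying (\ref{est}) to $PQ$, we obtain
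\[
|\sigma_j(ab)-\sigma_j(a)\sigma_j(b)|\>\leq\>(\theta^2\lambda)^q|ab|\;.
\]
As $\theta^2\lambda<1$, it follows that $\sigma$ is multiplicative. By (\ref{close}), $|\sigma a|=|a|$.

If $F|E$ is finite, we choose a $\theta'$-basis $e_1,\ldots,e_l$ of $F|E$ with $\theta'\theta^p\lambda<1$. The additive map $T:F\to F$ given by $\sum c_ie_i\mapsto\sum\sigma(c_i)e_i$ satisfies $|Ta-a|\leq\theta'\theta^p\lambda|a|$. Since $F$ is complete, $T$ is bijective. This means that $e_1,\ldots,e_l$ is a basis of $F|\sigma E$.
\end{proof}

With these lemmas at hand, we can give the
\sn
{\bf Proof of Theorem~\ref{MT2}}:\par\noindent
Take $\theta>1$ and $\theta$-systems $\xi$ of $E$ and $\eta$ of $F$. By Lemma~\ref{frob}, they have the same length $m$. The $F_1$-derivations $\partial_j=\partial/\partial\eta_j$ of $F$ satisfy $|\partial_ja|\leq\theta|a|$. Hence the matrix $A=(\partial_j\xi_i)$ has $\|A\|\leq\theta$. We choose $\beta\in K$ such that
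\[
\theta^{-p-1}\><\>|\beta|\><\>\theta^{-p}
\]
and such that $|\beta|$ is not the absolute value of an eigenvalue of $A$. Then $|\det(A+\beta)|\geq|\beta|^m$. We apply Lemma~\ref{move} with $\delta_i=\beta\eta_i$. It remains to show that $F|\sigma E$ is $\rho$-unramified if $\theta$ is close enough to 1.

Set $\zeta_i=\sigma\xi_i=\xi_i+\beta\eta_i$. The matrix $(\partial_j\zeta_i)=A+\beta$ is invertible, so $\zeta$ is a $p$-basis of $F|F_1$. By Cramer's rule, the derivations $D_i=\partial/\partial\zeta_i$ satisfy $|D_ia|\leq\theta^{m(p+2)}|a|$. If $a=\sum_{I<p}c_I\zeta^I$ with $c_I\in F_1$, then by Taylor's formula,
\[
c_I\>=\sum_{J:\;I+J<p}\frac{(-\zeta)^J\,D^{I+J}a}{I!\,J!}\;.
\]
Consequently,
\begin{equation}\label{coeff}
|c_I|\>\leq\>\Theta|a|\;,\qquad\mbox{where }\Theta:=\theta^{m^2(p+2)(p-1)}\;.
\end{equation}

The field $\sigma E.F^p$ is finite over $\sigma E$ and hence closed. So it contains $F_1$ as well as $\zeta$, and is equal to $F$. This proves that $F|\sigma E$ is separable.

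Take distinct $\sigma E$-embeddings $\tau,\tau'$ of $F$ in its algebraic closure. Both are isometries, so
\[
d\>:=\>\sup_{a\in F^\times}\frac{|\tau a-\tau'a|}{|a|}
\]
lies in $(0,1]$. An element $c\in K.F^p$ can be written as $\sum\alpha_sg_s^p$ as in Lemma~\ref{orth}, whence
\[
|\tau c-\tau'c|\>\leq\>\max_s|\tau g_s-\tau'g_s|^p\>\leq\>d^p|c|\;.
\]
By continuity, $|\tau c-\tau'c|\leq d^p|c|$ for all $c\in F_1$. Since $\tau$ and $\tau'$ fix the $\zeta_i\in\cO_F$, it follows from (\ref{coeff}) that $d\leq\Theta d^p$. That is, $d\geq\Theta^{-1/(p-1)}$, which exceeds $\rho$ when $\theta$ is close to 1. Finally, as $vK$ is dense, $d$ is also the supremum of $|\tau a-\tau'a|$ on $\cO_F$. \qed

\section{Rational subfields of bounded index}
\emph{In this section and the next, we assume in addition that $K$ is the completion of an extremal field.} So $Kv$ is infinite, and the last assertion of Lemma~\ref{minmax} holds over $K$.

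We call an extension $(F|K,v)$ \textbf{admissible} if $Fv=Kv$ and $vK$ is cofinal in $vF$. The values in $vF$ that are infinitesimal with respect to $vK$ then form a convex subgroup with archimedean quotient. The corresponding coarsening of $v$ has rank 1 and extends the valuation of $K$. We write it as $|\cdot|$, and completions are taken with respect to it. Its residue field has a $Kv$-rational place and is therefore separable over $Kv$ (cf.\ [FJ, Lemma~2.6.9]). Henselizations and valuation rings of admissible extensions will always refer to $v$ itself.

\begin{lemma}\label{alb}
Every admissible function field $F|K$ of transcendence degree $n\geq1$ has a transcendence basis $t_1,\ldots,t_n$ such that
\[
[F^h:K(t_1,\ldots,t_n)^h]\>\leq\>(n+1)!\;.
\]
\end{lemma}
\begin{proof}
The extension $F|K$ is separable by Lemma~\ref{orth}. Further, $K$ is relatively algebraically closed in $F$, as it has no proper immediate algebraic extensions. Hence $F$ has a geometrically integral projective model $X\subseteq\mathbb P^N$ which is not contained in a hyperplane. Denote its degree by $d$. Under Veronese embeddings of growing order, each taken in its linear span, $d/(N+1)$ tends to $n!$. So we may assume that
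\begin{equation}\label{slope}
(n+1)\,d\><\>C\,(N+1)\;,\qquad\mbox{where }C:=(n+1)!+\tfrac12\;.
\end{equation}
Dividing by a fixed linear form, we identify the space of linear forms with a $K$-subspace $W\subset F$ of dimension $N+1$.

Let $R(u_0,\ldots,u_n)$ be the Chow form of $X$ (cf.\ [Mu]). It is a non-zero polynomial function on $W^{n+1}$, defined over $K$ and homogeneous of degree $d$ in each $u_j$. It vanishes whenever the hyperplanes $u_0,\ldots,u_n$, with coefficients in any extension field, have a common point on $X$.

For a lattice $\Lambda\subset W$, that is, the $\cO_K$-span of a basis, let $\|R\|_\Lambda$ be the norm of $R$ written in the coordinates of this basis. We fix a lattice $\Lambda_0$ with a basis, and scale $R$ so that $\|R\|_{\Lambda_0}=1$. For $\Lambda=g\Lambda_0$ we set
\[
\psi(\Lambda)\>:=\>\|R\|_\Lambda\,|\det g|^{-C}\;.
\]
Take $\varpi\in\cO_K\setminus\{0\}$, to be specified below. Call $\Lambda$ \emph{allowed} if $\varpi\Lambda_0\subseteq\Lambda\subseteq\Lambda_0$. In this case $\psi(\Lambda)\geq\|R\|_\Lambda\geq|\varpi|^{(n+1)d}$.

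We first show that $\psi$ attains a minimum on the allowed lattices. Choose $c\in K$ with $|c\varpi|>1$. For square matrices $g,h$ of size $N+1$ over $\cO_K$, set
\[
\Psi(g,h)\>:=\>\max\big\{\,\|R\circ g\|^2\,|\varpi^{-N-1}\det h|^{2C},\;|c|\,\|gh-\varpi\|\,\big\}\;.
\]
This is a maximum of absolute values of finitely many polynomials in $g,h$. If $g\Lambda_0$ is allowed, then $\Psi(g,\varpi g^{-1})=\psi(g\Lambda_0)^2$. Conversely, if $\Psi(g,h)\leq1=\psi(\Lambda_0)^2$, then $gh/\varpi$ is invertible over $\cO_K$, so $g\Lambda_0$ is allowed and $\Psi(g,h)\geq\psi(g\Lambda_0)^2$. Thus $\Psi$ and $\psi^2$ have the same positive infimum, and Lemma~\ref{minmax} provides an allowed lattice $\Lambda$ that minimizes $\psi$.

Since $Fv=Kv$, we can choose a basis $s_0,\ldots,s_N$ of $\Lambda$ such that $vs_i>vs_0$ for all $i\geq1$. As $K$ is complete, the norm $|\cdot|$ on $W$ and the maximum norm given by $\Lambda_0$ differ by a factor of at most some $\kappa\geq1$, which does not depend on $\varpi$. Suppose that $|s_0|\leq\kappa|\varpi|$. Then all coordinates of all $s_i$ have absolute value at most $\kappa^2|\varpi|$, whence
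\[
1\>\geq\>\psi(\Lambda)\>\geq\>|\varpi|^{(n+1)d}\,(\kappa^2|\varpi|)^{-C(N+1)}\;.
\]
In view of (\ref{slope}), we may choose $\varpi$ so small that this is impossible. Then $|w|<|s_0|$ for all $w\in\varpi\Lambda_0$, so the coefficient of $s_0$ in $w$ is not a unit. It follows that the lattice $\Lambda'$ with basis $\pi s_0,s_1,\ldots,s_N$ is allowed for all $\pi\in K$ with $|\pi|<1$ close enough to 1.

Write $R$ in the basis $s_0,\ldots,s_N$ and consider the monomials whose coefficients have maximal absolute value. Let $\mu$ be the least total degree of such a monomial in the $s_0$-coordinates of $u_0,\ldots,u_n$. For $|\pi|$ close to 1, we have $\psi(\Lambda')=|\pi|^{\mu-C}\psi(\Lambda)$. By the minimality of $\psi(\Lambda)$, we obtain $\mu\leq C$, that is, $\mu\leq(n+1)!$.

Now we rescale $R$ so that $\|R\|_\Lambda=1$. For $b_{ji}\in\cO_K$, where $0\leq j\leq n$ and $1\leq i\leq N$, set $\ell_j=\sum_ib_{ji}s_i$ and $t_j=\ell_j/s_0$, and
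\[
G(T_0,\ldots,T_n)\>:=\>R(\ell_0-T_0s_0,\ldots,\ell_n-T_ns_0)\>\in\>\cO_K[T_0,\ldots,T_n]\;.
\]
Then $vt_j>0$. Further, $G(t_0,\ldots,t_n)=0$ since the hyperplanes $\ell_j-t_js_0$ pass through the generic point of $X$. If the residues of the $b_{ji}$ are general, then the reduction of $G$ has a non-zero homogeneous part of degree $\mu$. If the $b_{ji}$ themselves are general, then $F=K(t_0,\ldots,t_n)$, because $F|K$ is separable and generated by the $s_i/s_0$. Both conditions can be met at once, since $Kv$ is infinite and every residue class is Zariski dense.

After a linear change of the $T_j$ and $t_j$ which is invertible over $\cO_K$, the coefficient of $T_0^\mu$ in $G$ is a unit. The same is then true for the polynomial $G(T_0,t_1,\ldots,t_n)$. So this polynomial is non-zero and has at most $\mu$ roots of positive value, counted with multiplicity. Hence $t_1,\ldots,t_n$ is a transcendence basis. All conjugates of $t_0$ over $K(t_1,\ldots,t_n)^h$ have positive value, so $t_0$ has degree at most $\mu$ over this field.
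\end{proof}

\section{Building up the approximations}\label{sectbuild}
We will approximate points by induction on the transcendence degree. For rational function fields, the induction step is provided by the following lemma. Its proof uses approximations of least degree, as in the theory of key polynomials [Mac] and of minimal pairs [APZ].

\begin{lemma}\label{spec}
Take an admissible rational function field $K(t_1,\ldots,t_n)|K$ with $n\geq1$. If a finite system of polynomial equations over $K$ has a solution in the valuation ring of $K(t_1,\ldots,t_n)^h$, then it has a solution in the valuation ring of an admissible function field of transcendence degree $<n$.
\end{lemma}
\begin{proof}
Set $M=K(t_1,\ldots,t_{n-1})^h$ and $x=t_n$. Since $M(x)v=Mv$, the valuation ring of $M(x)$ is the directed union of the localizations $B$, at the center of $v$, of the rings $\cO_M[\varphi_1(x),\ldots,\varphi_l(x)]$, where $\varphi_i\in M(X)^\times$ and $v\varphi_i(x)>0$. Henselization commutes with direct limits of local rings, so our system, with its coefficients scaled into $\cO_K$, has a solution in some $B^h$. It suffices to find $a\in\tilde M$ such that $M(a)v=Kv$ and such that all $\varphi_i(a)$ are defined and have positive value. Indeed, $x\mapsto a$ then gives a local homomorphism $B\to\cO_{M(a)}$, which extends to $B^h$.

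We extend $v$ to $\tilde M(x)$. Let $Z\subset\tilde M$ be a non-empty finite set that contains all zeros and poles of the $\varphi_i$. We will use that for $a\in\tilde M$ and $0\ne g\in M[X]$,
\begin{equation}\label{unit}
v\Big(\frac{g(a)}{g(x)}-1\Big)>0\quad\mbox{if $v(x-a)>v(x-\alpha)$ for all roots $\alpha$ of $g$.}
\end{equation}

Suppose first that $\{v(x-a)\mid a\in\tilde M\}$ has no maximal element. Set $\gamma=\max_{\alpha\in Z}v(x-\alpha)$, and choose $a$ of least degree over $M$ with $v(x-a)>\gamma$. Then (\ref{unit}) applies to the numerators and denominators of the $\varphi_i$, so $v\varphi_i(a)>0$. It also applies to all $g$ of degree $<[M(a):M]$. This shows that $M(a)v\subseteq M(x)v=Kv$.

Now suppose that there is a maximal element $\gamma$, and choose $a_0$ of least degree over $M$ with $v(x-a_0)=\gamma$. As before, (\ref{unit}) shows that $M(a_0)v=Kv$. The residue field of $\tilde M(x)$ is algebraic over $Kv$ and hence equal to $\tilde Mv$. So the maximality of $\gamma$ implies that $\gamma\notin v\tilde M$. For all $\alpha\in Z$ we have $v(x-\alpha)=\min\{\gamma,v(a_0-\alpha)\}$. The position of $\gamma$ relative to the values $v(a_0-\alpha)$, together with the conditions $v\varphi_i(x)>0$, is thus described by finitely many strict linear inequalities for $\gamma$. They have a solution $\gamma'$ in the non-trivial divisible group $v\tilde M$. Let $e$ be the order of $\gamma'$ modulo $vM(a_0)$, and take $c\in\tilde M$ with $vc=\gamma'$ and $c^e\in M(a_0)$. Then $M(a_0,c)v=Kv$ by the fundamental inequality, and $a=a_0+c$ is as required.
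\end{proof}

In the next lemma, it is essential that the bound on the degree does not depend on $\rho$ and $\varepsilon$.

\begin{lemma}\label{approx}
Take an admissible function field $F|K$ of transcendence degree at most $n$, a tuple $y\in F^m$, polynomials $f_1,\ldots,f_r\in K[Y_1,\ldots,Y_m]$, and real numbers $0<\rho<1$ and $\varepsilon>0$. Then there are a $\rho$-unramified extension $K'|K$ of degree at most $c(n)$ and a tuple $y'\in K'^{\,m}$ such that
\[
\big|\,|f_i(y')|-|f_i(y)|\,\big|\><\>\varepsilon\qquad\mbox{for }1\leq i\leq r\;.
\]
\end{lemma}
\begin{proof}
If $F|K$ is algebraic, then $F=K$. So we may assume that $\trdeg F|K=n\geq1$ and that the lemma holds for $n-1$. Take $t=(t_1,\ldots,t_n)$ as in Lemma~\ref{alb}. Let $E\subseteq\hat F$ be the completions of $K(t)^h\subseteq F^h$. Then $D:=[\hat F:E]\leq(n+1)!$. Since $K(t)^h|K(t)$ is separable-algebraic, we have $E=E_1(t)$. So Theorem~\ref{MT2} applies and gives an isometric $K$-embedding $\sigma:E\to\hat F$ such that $\hat F|\sigma E$ is $\rho$-unramified of degree $D$.

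Take a generator $z$ of $\hat F|\sigma E$ as in Lemma~\ref{unram}, with minimal polynomial $g$. Write $y_j=h_j(z)$ with $h_j\in\sigma E[X]$ of degree $<D$. Let $u$ be the tuple of the non-leading coefficients of $g$ and of all coefficients of the $h_j$. For any other tuple $u'$ of the same length, let $g_{u'}$ and $h_{u'}$ be the corresponding polynomials, and $z'_1,\ldots,z'_D$ the roots of $g_{u'}$. The coefficients of the monic polynomials
\[
\prod_k(X-z'_k)\;,\qquad\prod_{k\ne l}\big(X-(z'_k-z'_l)\big)\;,\qquad\prod_k\big(X-f_i(h_{u'}(z'_k))\big)
\]
are polynomials in $u'$ over $K$. Let $S$ be the finite set of these polynomials. By the theory of the Newton polygon, the absolute values of the roots of a monic polynomial are continuous functions of the absolute values of its coefficients. For $u'=u$, the elements $f_i(h_{u'}(z'_k))$ are conjugates of $f_i(y)$ over the complete field $\sigma E$, so their absolute value is $|f_i(y)|$. Consequently, if $|s(u')|$ is close enough to $|s(u)|$ for all $s\in S$, then
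\begin{equation}\label{three}
|z'_k|<1\;,\quad|z'_k-z'_l|>\rho\;,\quad\big|\,|f_i(h_{u'}(z'_k))|-|f_i(y)|\,\big|<\varepsilon
\end{equation}
for all $i$ and $k$ and all $l\ne k$.

We find such a tuple $u'$ in three steps, each of which changes the numbers $|s(u)|$ as little as we wish. First, we replace $u$ by a tuple $u_1$ in $K(t)^h$ that is close to $\sigma^{-1}u$.

Second, we choose $c\in K^\times$ such that $u_1/c$ is integral. For each $s\in S$ we choose $c_s,d_s\in K$, both of absolute value close to $|s(u_1)|$, such that $|s(u_1)|<|d_s|$ and either $c_s=0$ or $|c_s|<|s(u_1)|$. The equations
\[
s(cU)=d_sV_s\;,\qquad s(cU)V'_s=c_s\qquad(s\in S)
\]
have a solution in the valuation ring of $K(t)^h$. By Lemma~\ref{spec}, there is a tuple $u_2$ in an admissible function field of transcendence degree $<n$ such that $|c_s|\leq|s(u_2)|\leq|d_s|$ for all $s\in S$.

Third, we apply the induction hypothesis to $u_2$ and $S$. We obtain a $\rho$-unramified extension $K''|K$ of degree at most $c(n-1)$ and a tuple $u'$ in $K''$ for which (\ref{three}) holds.

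Now we set $K'=K''(z'_1)$ and $y'=h_{u'}(z'_1)$. By (\ref{three}), $K'|K''$ is $\rho$-unramified, and by Lemma~\ref{unram}, so is $K'|K$. Its degree is at most $(n+1)!\,c(n-1)=c(n)$.
\end{proof}

\section{Proof of Theorem~\ref{MT1}}
We return to the extremal field $K$ of Theorem~\ref{MT1}, which need not be complete. It remains to let $\rho$ tend to 1.
\sn
{\bf Proof of Theorem~\ref{MT1}}:\par\noindent
We may assume that $L=K(y)$. Let $\Delta$ be the convex hull of $vK$ in $vL$. The coarsening $v_\Delta$ is trivial on $K$, and the $v_\Delta$-residue of $y$ is again a common zero of the $f_i$, integral for the valuation induced by $v$. Passing to it does not increase the transcendence degree. So we may assume that $vK$ is cofinal in $vL$. The completion of $L$ then contains $K^c$, and $K^c(y)|K^c$ is an admissible function field of transcendence degree at most $n$.

Take $0<\varepsilon<1$ and set $\rho=1-\varepsilon$. We apply Lemma~\ref{approx} over $K^c$ to the polynomials $f_i$ and $Y_j$. It gives a $\rho$-unramified extension of $K^c$ of some degree $D\leq c(n)$, and a tuple $y'$ in it with $|y'_j|<1+\varepsilon$ and $|f_i(y')|<\varepsilon$. Along a suitable sequence of numbers $\varepsilon$ tending to 0, the degree $D$ is constant.

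Take a generator $z$ of this extension as in Lemma~\ref{unram}. Its minimal polynomial $g$ has integral coefficients, and $|\disc g|\geq\rho^{D^2}$. By Lagrange interpolation at the conjugates of $z$, every $h\in K^c[X]$ of degree $<D$ satisfies $\|h\|\leq\rho^{-D}|h(z)|$. Write $y'_j=h_j(z)$ with $\deg h_j<D$, and let $r_i$ be the remainder of $f_i(h_1,\ldots,h_m)$ modulo $g$. Then
\[
\|h_j\|\leq\rho^{-D}(1+\varepsilon)\;,\qquad\|r_i\|\leq\rho^{-D}\varepsilon\;,\qquad|(\disc g)^{-1}|\leq\rho^{-D^2}\;.
\]

Now we regard the coefficients of a monic polynomial $g$ of degree $D$ and of polynomials $h_1,\ldots,h_m$ of degree $<D$ as unknowns, together with one more unknown $w$. The conditions
\[
w\cdot\disc g=1\;,\qquad f_i(h_1,\ldots,h_m)\equiv0\pmod g\quad(1\leq i\leq r)
\]
form a finite system of polynomial equations over $K$ which does not depend on $\varepsilon$. We have just shown that it satisfies the assumption of Lemma~\ref{limit}. Hence it has a solution in $\cO_K$.

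For this solution, the reduction of $g$ is separable. Take a root $z$ of $g$. As $K$ is henselian, $K'=K(z)$ is an unramified extension of degree at most $D\leq c(n)$. The tuple $(h_1(z),\ldots,h_m(z))\in\cO_{K'}^m$ is a common zero of the $f_i$. \qed

\sn
{\bf Proof of Corollary~\ref{cor}}:\par\noindent
Take witnesses $x=(x_1,\ldots,x_n)$ in $L$; after rescaling the variables, we may assume that they lie in $\cO_L$. The truth of the quantifier free part of the sentence depends only on the values $vf(x)$ of finitely many polynomials $f$ over $K$. If $f(x)=0$, we write down the equation $f=0$. Otherwise we take $c\in K$ with $vc=vf(x)$ and write down the equations $f=cV_f$ and $V_fV'_f=1$ in two new unknowns. The resulting system has an integral solution in $K(x)$. By Theorem~\ref{MT1}, it has one in an unramified extension of degree at most $c(n)$, and there the sentence holds.

An existential sentence with parameters from $K^i$ that holds in $L.K^i$ has its parameters in a finite unramified extension $K_1$ of $K$ which we may take so large that the sentence holds in $L.K_1$. The extension $L.K_1|K_1$ is immediate. The ring $\cO_{K_1}$ has an $\cO_K$-basis $e_1,\ldots,e_l$ with $|\sum c_ie_i|=\max|c_i|$. Writing a polynomial over $K_1$ and its arguments in this basis, we see from Lemma~\ref{minmax} that $K_1$ is extremal. By the first part, the sentence holds in a finite unramified extension of $K_1$, and hence in $K^i$. \qed

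\end{document}
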